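\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}

\begin{document}

\begin{center}
{\bf\large Block Averages of Hierarchical Random Walks\\[.3cm]
and Oscillatory Occupation Time Limits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vglue.6cm
\centerline{\bf Abstract}
\vglue.4cm
We give a short proof of the three functional limit theorems of Bojdecki, Gorostiza and Talarczyk in which oscillatory fractional Gaussian processes are obtained from occupation times of hierarchical random walks. One covariance calculation gives tightness, identifies the limit, and allows the test function to be replaced by an average over a large ball. Without branching, the averaged functional is exactly a normalized sum of i.i.d.\ random variables. With branching, Lyapunov's condition for it follows from the total size of a family, wherever its members are. The argument also weakens the assumptions on the initial configuration.

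\section{Introduction}

The aim of this paper is to simplify the proof of the main results of Bojdecki, Gorostiza and Talarczyk \cite{BGT} (Theorems 2.2, 2.4 and 2.6 there). They describe the long range dependent limits of occupation time fluctuations for three systems of hierarchical random walks: without branching, with branching, and with branching at high density. We first recall the setting and the known methods.

Fix an integer $M>1$. The {\it hierarchical group} $\Omega_M$ consists of the sequences $x=(x_1,x_2,\ldots)$ of integers mod $M$ with finitely many non-zero terms. Put $|x|=\max\{i:x_i\ne0\}$ and $|0|=0$. The ball $B_j=\{x:|x|\le j\}$ is a subgroup with $M^j$ elements, and its cosets are the balls of radius $j$. For $0<c<M$ let
\begin{equation}\label{par}
a=\frac cM,\qquad b=\frac{M-a}{M-1},\qquad \gamma=\frac{\log c}{\log(M/c)}>-1.
\end{equation}
The {\it $c$-random walk} makes jumps of length $j\ge1$ at rate $(1-a)a^{j-1}$, each to a uniformly chosen point at distance $j$. The number $\gamma$ is called its {\it degree}.

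Occupation time fluctuations of systems of these walks were studied at a single time in \cite{DGW}. On Euclidean spaces, functional limits have been obtained with Laplace functionals \cite{BGT1}, with martingale decompositions \cite{BZ}, and by applying Lyapunov's theorem to the independent contributions of different starting points \cite{BGT2}. The proof in \cite{BGT}, which is the only one we know for the hierarchical model, follows the last method. Its main task is to bound third moments of occupation times. Without branching this is done with a three-time moment formula and estimates of the potential. With branching one derives a non-linear equation for a Laplace transform, differentiates it three times, and estimates four iterated space-time integrals. These estimates have to be modified for high density.

We avoid these calculations by changing the test function first. The limit covariance depends on a test function only through its sum. This remains true if the function is spread uniformly over a ball almost as large as the region over which a walk spreads, so the spreading has a negligible cost in $L^2$. After it, asymptotic normality is elementary.

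\begin{itemize}
\item Without branching, collapse each ball of radius $m$ to a point and speed up time by $a^{-m}$. The result is {\it exactly} a superposition of $M^m$ independent copies of the original system, and the norming becomes $M^{m/2}$. So the classical central limit theorem applies, and no third moment is needed.
\item With branching, we bound the time that a family spends in the ball by the sum of the lifetimes of its members. For so large a ball this crude bound is enough. The only third moment needed is that of the size of a critical birth and death process.
\end{itemize}

Several ingredients are borrowed. The use of second moments for the covariance and for tightness, and of Lyapunov's theorem in the branching case, are as in \cite{BGT2,BGT}. Replacing a local observable by a block average is a known device for interacting particle systems; the closest instance is the local Boltzmann--Gibbs principle of Gon\c calves and Jara \cite{GJ}. Collapsing balls is the usual renormalization of hierarchical models \cite{D,BEI}, and the eigenfunctions of hierarchical walks are well known (see \cite{BK}). Superposing i.i.d.\ copies before rescaling time is a familiar route to fractional Brownian motion \cite{TWS}. Our contribution is the observation that block averaging removes all the spatial third moment analysis from the theorems of \cite{BGT}.

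Section 2 contains the statements, Section 3 the proofs, and Section 4 some complements. No result of \cite{BGT} is used.

\medskip
We use the following notation.

\noindent $\cB_b$: finitely supported real functions on $\Omega_M$;

\noindent $\langle f,g\rangle=\sum_xf(x)g(x)$, measures being identified with functions; $\|\cdot\|_p$: the $\ell^p$ norm;

\noindent $e_m=M^{-m}\one_{B_m}$: the uniform probability on $B_m$;

\noindent $\cT_t$: the (symmetric) semigroup of the $c$-random walk;

\noindent $\Rightarrow$: convergence in law; $\Rightarrow_c$: convergence in law in $C([0,\tau])$ for every $\tau>0$.

\noindent Constants $C$ may change from line to line, and never depend on the indices $n$ and $m$.

\section{Results}

\subsection{Description of the problem}

The initial numbers of particles at the sites of $\Omega_M$ are independent copies of a random variable $\theta\in\{0,1,\ldots\}$ with $E\theta^2<\infty$. The particles perform independent $c$-random walks. Each of them, at rate $V\ge0$, either dies or splits in two, with equal probabilities; $V=0$ is the system without branching. Let $N_t$ be the counting measure of the particles at time $t$. We study
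\begin{equation}\label{X}
X_T(t)=\frac1{F_T}\int_0^{Tt}(N_r-EN_r)\,dr,\qquad t\ge0,
\end{equation}
with a norming $F_T$, along the sequence $T_n=a^{-n}$. By \eqref{par},
\begin{equation}\label{TM}
T_n^{1+\gamma}=M^n.
\end{equation}

\subsection{Convergence results}

We first recall the limit processes of \cite{BGT}. Let $\lambda_j=ba^j$, $j\in\mathbb Z$. Put $h_0=0$ and, for $t>0$,
$$
h_t=\begin{cases}
\sum_{j\in\mathbb Z}(\lambda_jt)^{-2H}\big(e^{-\lambda_jt}-1+\lambda_jt\big),& 1/2<H<1,\\[3pt]
\sum_{j\in\mathbb Z}(\lambda_jt)^{-2H}\big(e^{-\lambda_jt}-1+\lambda_jt-\tfrac12(\lambda_jt)^2\big),& 1<H<3/2.
\end{cases}
$$
Let $\zeta^H$ and (for $H<1$) $\eta^H$ be centered Gaussian processes with
\begin{align*}
E\zeta^H_s\zeta^H_t&=s^{2H}h_s+t^{2H}h_t-\tfrac12\big[(s+t)^{2H}h_{s+t}+|s-t|^{2H}h_{|s-t|}\big],\\
E\eta^H_s\eta^H_t&=(s+t)^{2H}h_{s+t}-s^{2H}h_s-t^{2H}h_t.
\end{align*}
The process $\zeta^H$ is called {\it oscillatory sub-fractional Brownian motion} if $H<1$, and {\it oscillatory negative sub-fractional Brownian motion} if $H>1$.

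\begin{remark}
The function $g(t)=\lambda^{-2}(e^{-\lambda t}-1+\lambda t)$ satisfies $g''(t)=e^{-\lambda t}$ and $g(0)=g'(0)=0$. So the integrals of $e^{-\lambda|u-v|}$ and $e^{-\lambda(u+v)}$ over $[0,s]\times[0,t]$ are $g(s)+g(t)-g(|s-t|)$ and $g(s+t)-g(s)-g(t)$. Summing over $\lambda=\lambda_j$ gives
\begin{align}
E\zeta^H_s\zeta^H_t&=\frac12\int_0^s\!\!\int_0^t\sum_{j\in\mathbb Z}\lambda_j^{2-2H}\big(e^{-\lambda_j|u-v|}-e^{-\lambda_j(u+v)}\big)\,du\,dv,\label{zeta}\\
E\eta^H_s\eta^H_t&=\int_0^s\!\!\int_0^t\sum_{j\in\mathbb Z}\lambda_j^{2-2H}e^{-\lambda_j(u+v)}\,du\,dv.\label{eta}
\end{align}
For $H>1$ the quadratic terms in $h$ cancel for each $j$, because $2s^2+2t^2=(s+t)^2+(s-t)^2$. For $H=1$ we take \eqref{zeta} as the definition of $\zeta^H$. Both kernels are positive definite, since the difference in \eqref{zeta} equals $2\lambda_j\int_0^{u\wedge v}e^{-\lambda_j(u-r)}e^{-\lambda_j(v-r)}dr$.
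\end{remark}

In the three theorems $\varphi\in\cB_b$ is arbitrary, and $K=\big((1-1/M)\,b^{-1-\gamma}\big)^{1/2}$.

\begin{theorem}\label{t1}
Let $V=0$, $\gamma<0$, $H=(1-\gamma)/2$ and $F_T=T^H$. Then
$$
\langle X_{T_n},\varphi\rangle\Rightarrow_c K\big(\sqrt{2E\theta}\,\zeta^H+\sqrt{\Var\theta}\,\eta^H\big)\sum_x\varphi(x),
$$
where $\zeta^H$ and $\eta^H$ are independent.
\end{theorem}

\begin{theorem}\label{t2}
Let $V>0$, $0<\gamma<1$, $E\theta^3<\infty$, $H=(2-\gamma)/2$ and $F_T=T^H$. Then
$$
\langle X_{T_n},\varphi\rangle\Rightarrow_c K\sqrt{VE\theta}\,\zeta^H\sum_x\varphi(x).
$$
\end{theorem}

\begin{theorem}\label{t3}
Let $V>0$, $\gamma\le0$, and let $\theta$ be Poisson with mean $\rho_T$, where $T^\gamma\rho_T\to\infty$. Let $H=(2-\gamma)/2$ and $F_T=T^H\rho_T^{1/2}$. Then
$$
\langle X_{T_n},\varphi\rangle\Rightarrow_c K\sqrt V\,\zeta^H\sum_x\varphi(x).
$$
\end{theorem}

\begin{remark}
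(a) Theorem \ref{t1} is Theorem 2.2 of \cite{BGT}, with $E\theta^2<\infty$ in place of $E\theta^3<\infty$. If $E\theta=\Var\theta$, the limit is a multiple of {\it oscillatory fractional Brownian motion}, whose covariance is $\frac12(s^{2H}h_s+t^{2H}h_t-|s-t|^{2H}h_{|s-t|})$.

\noindent (b) For Poisson $\theta$, Theorem \ref{t2} is Theorem 2.4 of \cite{BGT}. The general case was predicted, without proof, in Remark 2.5 of that paper.

\noindent (c) Theorem \ref{t3} is Theorem 2.6 of \cite{BGT}, together with the case $\gamma=0$ mentioned in Remark 2.7 there.
\end{remark}

\section{Proofs}

We begin by diagonalizing the walk. Let $P_j$ be the orthogonal projection in $\ell^2$ which averages a function over each ball of radius $j$. For $f\in\cB_b$,
\begin{equation}\label{P}
\|P_jf\|_2^2\le M^{-j}\|f\|_1^2,\qquad
\|P_jf\|_2^2=M^{-j}\Big(\sum_xf(x)\Big)^2\ \text{ if }\ \operatorname{supp}f\subset B_j.
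\end{equation}
Thus $f$ is the orthogonal sum of the functions $\psi_j=(P_j-P_{j+1})f$, $j\ge0$. Each $\psi_j$ is constant on balls of radius $j$ and has sum zero on balls of radius $j+1$. Its mean value after a jump from $x$ is therefore $\psi_j(x)$, $-\psi_j(x)/(M-1)$ or $0$, according as the length of the jump is less than, equal to or greater than $j+1$. So the generator multiplies $\psi_j$ by $-(1-a)a^j\frac M{M-1}-a^{j+1}=-\lambda_j$, and
\begin{equation}\label{k}
k_f(t):=\langle f,\cT_tf\rangle=\sum_{j\ge0}\big(\|P_jf\|_2^2-\|P_{j+1}f\|_2^2\big)e^{-\lambda_jt}.
\end{equation}

The scaling limit of $k_f$ will be a multiple of
$$
\kappa(t)=\sum_{j\in\mathbb Z}\lambda_j^{1+\gamma}e^{-\lambda_jt}=b^{1+\gamma}\sum_{j\in\mathbb Z}M^{-j}e^{-\lambda_jt},\qquad t>0.
$$
The function $t^{1+\gamma}\kappa(t)$ is bounded on $[a,1]$ and invariant under $t\mapsto at$. Hence $\kappa(t)\le Ct^{-1-\gamma}$ for all $t>0$.

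From now on $T=T_n$. We write $\rho=1$ in Theorems \ref{t1} and \ref{t2}, and $\rho=\rho_T$ in Theorem \ref{t3}. Then $F_T^2=\rho T^{2H}$, and $E\theta/\rho$ and $\Var\theta/\rho$ do not depend on $n$. In each theorem, $Y$ denotes the asserted limit when $\sum_x\varphi(x)=1$.

\begin{lemma}\label{lem}
Let $f_n$ be supported in $B_{m_n}$, where $n-m_n\to\infty$. Suppose that $\sup_n\|f_n\|_1<\infty$ and $\sum_xf_n(x)=q$ for all $n$. In the setting of any of the three theorems, $Y_n=\langle X_{T_n},f_n\rangle$ satisfies
$$
EY_n(s)Y_n(t)\to q^2EY(s)Y(t),\qquad E(Y_n(t)-Y_n(s))^2\le C(\tau)|t-s|^{2-\delta}
$$
for $s,t\in[0,\tau]$, with some $\delta<1$. Only two moments of $\theta$ are needed here.
\end{lemma}

\begin{proof}
Put $k_n(t)=M^nk_{f_n}(Tt)$. By \eqref{k}, this is a combination of the exponentials $e^{-\lambda_jt}$, $j\ge-n$. By \eqref{P}, the coefficient of $e^{-\lambda_jt}$ lies in $[0,CM^{-j}]$, and it equals $q^2(1-1/M)M^{-j}$ as soon as $j\ge m_n-n$. Moreover $k_n(t)\le M^n\|f_n\|_2^2\le CT^{1+\gamma}$. Hence, for $t>0$,
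\begin{equation}\label{kn}
k_n(t)\to q^2K^2\kappa(t),\qquad 0\le k_n(t)\le C\min(T,1/t)^{1+\gamma}.
\end{equation}

Let $N^x$ describe the family of a single particle started at $x$. Then $E\langle N^x_u,f\rangle=\cT_uf(x)$, and for $u\le v$ we have the usual formula
$$
E\langle N^x_u,f\rangle\langle N^x_v,f\rangle=\cT_u(f\,\cT_{v-u}f)(x)+V\int_0^u\cT_r(\cT_{u-r}f\cdot\cT_{v-r}f)(x)\,dr.
$$
The first term counts the pairs on one line of descent. The second counts those whose lines separate at time $r$: splittings occur at rate $V/2$, and the two children can be assigned in two ways. For i.i.d.\ pairs $(A_i,A_i')$ independent of $\theta$, the covariance of $\sum_{i\le\theta}A_i$ and $\sum_{i\le\theta}A_i'$ is $E\theta\,EA_1A_1'+(\Var\theta-E\theta)EA_1EA_1'$. Summing over the starting sites and using the symmetry of $\cT_t$, we get
\begin{align*}
\Cov(\langle N_u,f\rangle,\langle N_v,f\rangle)={}&E\theta\,k_f(|u-v|)+(\Var\theta-E\theta)\,k_f(u+v)\\
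&+\frac{VE\theta}2\int_{|u-v|}^{u+v}k_f(r)\,dr.
\end{align*}
By \eqref{X} and \eqref{TM}, $EY_n(s)Y_n(t)=\int_0^s\int_0^tR_n(u,v)\,du\,dv$, where
\begin{align}
R_n(u,v)=\frac{T^{1-\gamma-2H}}\rho\Big[&E\theta\,k_n(|u-v|)+(\Var\theta-E\theta)\,k_n(u+v)\nonumber\\
&+\frac{TVE\theta}2\int_{|u-v|}^{u+v}k_n(r)\,dr\Big].\label{R}
\end{align}
We now find the limit of $R_n(u,v)$ for $u\ne v$ and check that
\begin{equation}\label{dom}
|R_n(u,v)|\le C(\tau)|u-v|^{-\delta},\qquad u,v\le\tau.
\end{equation}
The first assertion then follows by dominated convergence, and the second by integrating \eqref{dom} over $[s,t]^2$.

If $V=0$, the factor in front of the bracket is $1$. By \eqref{kn}, \eqref{dom} holds with $\delta=1+\gamma$, and
$$
R_n(u,v)\to q^2K^2\big[E\theta\,(\kappa(|u-v|)-\kappa(u+v))+\Var\theta\;\kappa(u+v)\big].
$$
Since $1+\gamma=2-2H$, this integrates to $q^2EY(s)Y(t)$, by \eqref{zeta} and \eqref{eta}.

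If $V>0$, the factor is $1/(\rho T)$. Choose $\delta$ with $\max(0,\gamma)<\delta<\min(1,1+\gamma)$. By \eqref{kn}, $T^{-1}k_n(r)\le CT^{\gamma-\delta}r^{-\delta}$, and $k_n(r)\le C(\tau)r^{-1-\delta}$ for $r\le2\tau$. So \eqref{dom} holds, the first two terms of \eqref{R} vanish in the limit, and
$$
R_n(u,v)\to q^2K^2\,\frac{VE\theta}{2\rho}\int_{|u-v|}^{u+v}\kappa(r)\,dr.
$$
Since $\gamma=2-2H$, this integrates to $q^2EY(s)Y(t)$, by \eqref{zeta}.
\end{proof}

\noindent{\bf Reduction to block averages}
\medskip

\noindent
Apply the lemma with $f_n=\varphi$. The processes $\langle X_{T_n},\varphi\rangle$ start at $0$ and $2-\delta>1$, so they are tight in $C([0,\tau])$ by Kolmogorov's moment criterion (\cite{B}, Theorem 12.3).

For the finite dimensional distributions, fix $\alpha_1,\ldots,\alpha_d\in\mathbb R$ and $t_1,\ldots,t_d\in[0,\tau]$, and put
$$
W_n(f)=\sum_{i=1}^d\alpha_i\langle X_{T_n}(t_i),f\rangle,\qquad \sigma^2=\Var\sum_{i=1}^d\alpha_iY(t_i),\qquad q=\sum_x\varphi(x).
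$$
Let $m_n\ge0$ be any integers with $n-m_n\to\infty$. The lemma, applied to $e_{m_n}$ and to the functions $\varphi-qe_{m_n}$, whose sum is zero, gives
\begin{equation}\label{repl}
\Var W_n(e_{m_n})\to\sigma^2,\qquad W_n(\varphi)-qW_n(e_{m_n})\to0\ \text{ in }L^2.
\end{equation}
By the Cram\'er--Wold device, each theorem is thus reduced to showing that
\begin{equation}\label{goal}
W_n(e_{m_n})\Rightarrow\mathcal N(0,\sigma^2)\quad\text{for {\it some} sequence with } n-m_n\to\infty.
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{t1}}
\medskip

\noindent
The shift $\pi(x)=(x_{m+1},x_{m+2},\ldots)$ is a homomorphism of $\Omega_M$ onto itself with kernel $B_m$. It erases the jumps of length at most $m$. It turns a uniform jump of length $m+j$, whose rate is $a^m(1-a)a^{j-1}$, into a uniform jump of length $j$. So if $(z_t)$ is a $c$-random walk, then so is $(\pi(z_{T_mt}))$.

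Sort the particles into $M^m$ classes according to the first $m$ coordinates of their starting points. The classes are independent, and $\pi$ maps the starting sites of each class bijectively onto $\Omega_M$. After the shift and the time change, each class is therefore a copy $N^{(i)}$ of the whole system, and
$$
N_{T_mr}(B_m)=\sum_{i=1}^{M^m}N^{(i)}_r(\{0\}),\qquad r\ge0.
$$
Insert this in \eqref{X}. Since $T_{m+l}=T_mT_l$ and $M^{-m}T_m^{1-H}=M^{-m/2}$ by \eqref{TM}, we obtain
\begin{equation}\label{iid}
W_{m+l}(e_m)=M^{-m/2}\sum_{i=1}^{M^m}W^{(i)}_l(e_0),
\end{equation}
where the summands are independent copies of the centered variable $W_l(e_0)$.

For fixed $l$, the classical central limit theorem gives $W_n(e_{n-l})\Rightarrow\mathcal N(0,\sigma_l^2)$ as $n\to\infty$, where $\sigma_l^2=\Var W_l(e_0)$. By \eqref{repl} with $m_n=0$, we have $\sigma_l^2\to\sigma^2$. Weak convergence is metrizable, so \eqref{goal} holds with $m_n=n-l_n$ if $l_n\to\infty$ slowly enough.\hfill$\Box$

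\bigskip
\noindent{\bf Proof of Theorems \ref{t2} and \ref{t3}}
\medskip

\noindent
In both cases $\rho T^\gamma\to\infty$, and $\rho\ge1$ for large $n$. Regard the initial particles at each site as $\lceil\rho\rceil$ independent groups, with sizes distributed as $\theta'$. Here $\theta'=\theta$ in Theorem \ref{t2}, and $\theta'$ is Poisson with mean $\rho/\lceil\rho\rceil\le1$ in Theorem \ref{t3}. Thus $E\theta'^3\le C$.

Let $\Lambda(A)$ be the total time spent in $A$, up to time $T\tau$, by one group started at $0$ and its descendants. Put $L=\Lambda(\Omega_M)$. Every point lies in $B_m-x$ for exactly $M^m$ values of $x$, so
\begin{equation}\label{crude}
\sum_x\Lambda(B_m-x)^3\le L^2\sum_x\Lambda(B_m-x)=M^mL^3.
\end{equation}
The variable $L$ does not involve the motion. The size $Z_r$ of the family of one particle jumps by $+1$ and by $-1$, each at rate $VZ_r/2$. Its moments are finite, by comparison with a Yule process. They satisfy $EZ_r=1$, $\frac d{dr}EZ_r^2=V$ and $\frac d{dr}EZ_r^3=3VEZ_r^2$, whence $EZ_r^3=1+3Vr+\frac32V^2r^2$. As $L$ is a sum of $\theta'$ copies of $\int_0^{T\tau}Z_r\,dr$, Minkowski's inequality, applied given $\theta'$, yields
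\begin{equation}\label{L}
EL^3\le E\theta'^3\,(T\tau)^3\,EZ_{T\tau}^3\le CT^5.
\end{equation}

Now $W_n(e_m)=\sum_{x,i}(S_{x,i}-ES_{x,i})$, where $S_{x,i}$ is the uncentered contribution of the $i$th group at $x$. These variables are independent. By translation invariance, $|S_{x,i}|$ is bounded by a variable with the law of $CF_T^{-1}M^{-m}\Lambda(B_m-x)$. We use \eqref{crude} and \eqref{L}, and then $F_T^3=\rho^{3/2}T^{3-3\gamma/2}$ and $M^{2n}=T^{2+2\gamma}$:
\begin{equation}\label{lyap}
\sum_{x,i}E|S_{x,i}-ES_{x,i}|^3\le8\sum_{x,i}E|S_{x,i}|^3\le\frac{C\rho\,T^5}{F_T^3M^{2m}}=\frac{CM^{2(n-m)}}{\sqrt{\rho T^\gamma}}.
\end{equation}
Take $m=m_n$ with $n-m_n\to\infty$ so slowly that the right-hand side tends to $0$. Then $W_n(e_{m_n})$ is a sum of independent centered variables whose total variance tends to $\sigma^2$, by \eqref{repl}, and whose third absolute moments have a sum tending to $0$. Lyapunov's theorem gives \eqref{goal}.\hfill$\Box$

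\section{Comments}

\subsection{One argument for the three theorems}

The last proof also works for $V=0$. Then $EL^3\le CT^3$, and the bound in \eqref{lyap} becomes $CM^{2(n-m)}M^{-n/2}$. So under the assumption $E\theta^3<\infty$ of \cite{BGT}, that proof covers all three theorems. The identity \eqref{iid} is what removes the third moment from Theorem \ref{t1}.

\subsection{Initial configurations with two moments}

Theorem \ref{t2} also holds if only $E\theta^2<\infty$. Keep at most $J$ initial particles at each site. The theorem applies to the resulting system, with $E(\theta\wedge J)$ in the limit. By Lemma \ref{lem}, the variance of the contribution of the discarded particles to $W_n(\varphi)$ tends to a fixed multiple of $E(\theta-J)^+$, which vanishes as $J\to\infty$. Hence the finite dimensional distributions converge. The proof of tightness is unchanged.

\subsection{Other sequences and joint convergence}

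The complements in Remark 2.3(c),(d) of \cite{BGT} follow as well. If $T'=zT$, then for a given system $X_{T'}(t)=z^{-H}X_T(zt)$. So if $T$ runs through a subsequence of $(T_n)$ and $T'/T\to z>0$, the limit $Y$ is replaced by $z^{-H}Y(z\,\cdot)$. This amounts to replacing $b$ by $zb$ in $h$.

Also, the processes $\langle X_{T_n},\one_{\{x\}}\rangle$, $x\in\Omega_M$, all converge, and their differences tend to $0$. This is convergence of $X_{T_n}$ as a continuous process in $\mathbb R^{\Omega_M}$, the dual of $\cB_b$.

\subsection{Large degrees}

Block averaging relies on the limit depending on $\varphi$ only through $\sum_x\varphi(x)$. It does not apply to the non-oscillatory regime of large $\gamma$ (Proposition 2.8 of \cite{BGT}), which we have not considered.

\def\refname{\hbox{\normalsize\bf References}}
\end{document}
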